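# Closing the factor-two gap for signature codes on the binary adder channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary $B_t$ code is a set of $0/1$ vectors whose $t$-fold sums over the integers are distinct. Since 1981 its optimal rate has been known to lie between $(1+o(1))\frac{\log t}{4t}$ and $(1+o(1))\frac{\log t}{2t}$. We prove that the upper bound is the truth. Our codes are algebraic, have asymptotically twice the rate of random coding, and can be encoded and decoded in time polynomial in their length. For the weighted adder channel and multimedia fingerprinting, the same method gives algebraic, efficiently decodable signature codes whose rate has the optimal order $(\log t)/t$.

## 1. Introduction

Logarithms are to base 2, and all implied constants are absolute.

Each of $M$ users has a codeword $\mathbf c_x\in\{0,1\}^n$. At most $t$ users transmit, and the receiver must identify them from the sum of their codewords. Equivalently, one must find $t$ counterfeit coins among $M$ with $n$ non-adaptive weighings on a spring scale.

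The code is a *$B_t$ code* if distinct multisets of $t$ codewords have distinct sums in $\mathbb Z^n$. In the weighted channel, the receiver sees an unknown convex combination of at most $t$ codewords. The code is a *$t$-signature code* if that combination determines which codewords have positive weight [8, 9]. Let $R_B(t)$ and $R(t)$ be the respective optimal rates $\limsup_{n\to\infty}(\log M)/n$. Fan, Gu, Hachimori and Miao [9] showed that $R(t)\le R_B(t)$.

### Previous results

The best known bounds for large $t$ were

$$
(1+o(1))\frac{\log t}{4t}\ \le\ R_B(t)\ \le\ (1+o(1))\frac{\log t}{2t}. \tag{1}
$$

The upper bound is the entropy bound [6, 7]. The lower bound is the random coding bound of D'yachkov and Rykov [7]. Poltyrev [19] refined it to $\frac1{2t-1}\log\big(4^t/\binom{2t}{t}\big)$, which has the same leading term. Gu [13] surveys the gap and presents Polyanskiy's proof that changing the distribution in this random coding argument does not help. When $t$ grows with $M$, the same gap separates the lower bound of about $2t\log(M/t)/\log t$ weighings [6] from the non-constructive upper bound of about $4t\log(M/t)/\log t$ [12].

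The known algebraic constructions have rate $1/t$, both for $B_t$ codes [2, 13] and for signature codes [8]. Bshouty and Mazzawi [3] proved probabilistically that there are $0/1$ matrices with $M$ columns and $O(t\log M/\log t)$ rows in which every $2t$ columns are linearly independent. As Vorobyev [21] notes, this gives $R(t)=\Theta((\log t)/t)$, but not explicitly. For $t=M^\theta$ with $0<\theta<1$ and unit weights, Hahn-Klimroth and Müller [14] attain the optimal order with an efficient decoder that succeeds with high probability on a random set of users.

### New results

For $4\le t\le M$, put

$$
\delta=\sqrt{\frac{\log\log t}{\log t}}+\frac{\log\log t}{\log\log M}.
$$

**Theorem 1.** *For all $4\le t\le M$ there is a binary code of size $M$ and length*

$$
n\le(2+O(\delta))\,\frac{t\log M}{\log t}
$$

*in which all multisets of at most $t$ codewords have distinct sums. Every binary code of size $M$ whose $t$-subsets have distinct sums has length at least $(2-O(\delta))\,t\log M/\log t$. In particular,*

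$$
R_B(t)=\left(1+O\Big(\sqrt{\tfrac{\log\log t}{\log t}}\Big)\right)\frac{\log t}{2t}.
$$

The converse is the classical entropy bound, and the construction is new. The theorem closes the gap in (1). It also determines the asymptotic number of non-adaptive weighings whenever $t\to\infty$ and $\log t=(\log M)^{o(1)}$.

**Theorem 2.** *For all $2\le t\le M$, the algebraic construction of Section 7 gives $M$ binary vectors of length $O(t\log M/\log t)$, any $2t$ or fewer of which are linearly independent over $\mathbb R$. In particular, they form a $t$-signature code.*

This length has optimal order when $t\le M^{1-\varepsilon}$ for a fixed $\varepsilon>0$. Existence was known from [3]. What is new here is the construction and its decoder.

**Efficiency.** Both codes can be set up, and any codeword computed, in expected time $\mathrm{poly}(t,\log M)$. Every admissible channel output can be decoded in expected polynomial time. For Theorem 2 this refers to rational outputs, and the time is also polynomial in their bit length. The algorithms are Las Vegas, so they never produce an invalid code or a wrong answer. For Theorem 2 they are deterministic when $\log M\le t^{1/28}$, which includes $t=M^\theta$ for fixed $\theta$ and large $M$.

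We do not determine the leading constant for arbitrary real weights or for $t=M^\theta$. The implied constants are large, and we claim no improvement for small $t$.

### Method

Label the users by elements $x$ of a finite field of size about $M$ and characteristic greater than $t$. The power sums $\sum x^j$, $0\le j\le t$, identify the users and occupy about $t\log M$ bits. Writing the powers in binary conveys one useful bit per coordinate, although a coordinate of the sum can carry about $\frac12\log t$ bits.

We show that a *sparse* vector of length about $t$, with entries up to $t^{1/2-o(1)}$, is the image of a binary vector of almost the same length under a fixed linear map (Lemma 8). The main work is to represent the powers of $x$ by sparse vectors while increasing the number of bits by only a factor $1+o(1)$.

Several ideas come from other areas:

- The substitution to many variables, and lifting to the integers followed by Chinese remaindering, are from Kedlaya and Umans [16].
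- Interpolation along curves to reach a subfield is used by Bhargava, Ghosh, Kumar and Mohapatra [1].
- Lemma 5 adapts the interpolation method of Chudnovsky and Chudnovsky [5].
- Lemma 7 uses the multiplicity codes of Kopparty, Saraf and Yekhanin [17].
- Simulating large coefficients by binary vectors goes back to Lindström [18] and Cantor and Mills [4], although Lemma 8 uses a different construction.

## 2. Monomial vectors

Fix integers $m\ge1$ and $d\ge2$. For a commutative ring $R$ and $u\in R^m$, let

$$
\nu(u)=(u_1^{e_1}\cdots u_m^{e_m})_{e_1+\dots+e_m<d}\in R^D,\qquad D=\binom{d+m-1}{m}.
$$

The *rank* of $v\in\mathbb F_p^D$ is the least number of vectors $\nu(u)$, $u\in\mathbb F_p^m$, whose span contains $v$. A vector is *$s$-sparse* if it has at most $s$ nonzero entries.

A *curve* over $R$ is a tuple $U\in R[z]^m$. Its *coefficient vectors* $V_\alpha\in R^D$ are defined by

$$
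\nu(U(z))=\sum_\alpha V_\alpha z^\alpha .
$$

Their formation commutes with ring homomorphisms.

We use the following fact under the name *descent*. Suppose $v$ is a linear combination, over an extension of $\mathbb F_p$, of vectors with entries in $\mathbb F_p$. Expand $v$ in an $\mathbb F_p$-basis of the extension. Then each component is an $\mathbb F_p$-combination of those same vectors. In particular, so is $v$ itself if its entries lie in $\mathbb F_p$.

**Lemma 3.** *Let $K$ be a field and $\ell\ge1$. There are $m!$ maps $u_\pi:K\to K^m$ such that each power $x^j$, $0\le j<(\ell d)^m$, occurs as an entry of one of the vectors*

$$
x^\kappa\nu(u_\pi(x)),\qquad 0\le\kappa<\ell^m,
$$

*in a position independent of $x$.*

*Proof.* Put $y=x^{\ell^m}$. For each ordering $\pi=(\pi_1,\dots,\pi_m)$ of $\{0,\dots,m-1\}$, let the $k$th coordinate of $u_\pi(x)$ be $y^{d^{\pi_1}+\dots+d^{\pi_k}}$.

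Write $j=\kappa+\ell^m\sum_{i=0}^{m-1}a_id^i$ with $0\le a_i<d$. Choose $\pi$ with $a_{\pi_1}\ge\dots\ge a_{\pi_m}$. Put $e_k=a_{\pi_k}-a_{\pi_{k+1}}$ for $k<m$, and $e_m=a_{\pi_m}$. Then $\sum e_k=a_{\pi_1}<d$ and $x^j=x^\kappa u_\pi(x)^e$. ∎

**Lemma 4.** *Let $p\ge d$ be a prime with $p^2\ge dk$, and let $U$ be a curve of degree less than $k$ over $\mathbb F_{p^2}$. There is a set $E\subseteq\mathbb F_p^m$ with $|E|\le d^2k$ such that all coefficient vectors of $U$ lie in the $\mathbb F_{p^2}$-span of $\nu(E)$.*

*Proof.* The polynomial $\nu(U(z))$ has degree less than $dk$. By Lagrange interpolation, its coefficients lie in the span of $dk$ vectors $\nu(u)$ with $u\in\mathbb F_{p^2}^m$.

Write $\mathbb F_{p^2}=\mathbb F_p(\omega)$ and $u=a+\omega a'$, with $a,a'\in\mathbb F_p^m$. The polynomial $\nu(a+za')$ has degree less than $d$. Its value at $\omega$ is therefore a combination of its values at $d$ elements of $\mathbb F_p$. ∎

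## 3. From a large field to its prime field

We need function fields with many rational places. For an odd prime $P$, Garcia, Stichtenoth and Rück [11] study the tower

$$
F_k=\mathbb F_{P^2}(x_0,\dots,x_k),\qquad x_{i+1}^2=\frac{x_i^2+1}{2x_i}.
$$

They show that $F_k$ has constant field $\mathbb F_{P^2}$ and is a tame extension of $F_0$ of degree $2^k$. It is unramified outside six rational places of $F_0$, and $2(P-1)$ rational places of $F_0$ split completely. Thus $F_k$ has genus at most $2^{k+1}+1$ and at least $(P-1)2^{k+1}$ rational places. Choosing $k$ with $\rho\le2^{k+1}\le2\rho$ gives:

> **(T)** For every integer $\rho\ge1$ there is a function field over $\mathbb F_{P^2}$ of genus at most $3\rho$ with at least $(P-1)\rho$ rational places.

We also use the fact that a function field of genus $g$ over $\mathbb F_q$ has a place of degree $e$ whenever $2g+1\le q^{(e-1)/2}(\sqrt q-1)$ [20, Corollary 5.2.10].

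**Lemma 5.** *Let $h\ge d$, let $P\ge10h$ be prime, and let $K=\mathbb F_{P^r}$, where $r\le2h$ or $2h\mid r$. There are $\beta_1,\dots,\beta_N\in K$, with*

$$
N\le(1+7d/h)\,r,
$$

*such that for all $\lambda\in K$ and $u\in K^m$ we can write*

$$
\lambda\nu(u)=\sum_{i=1}^N\beta_iv_i
$$

*with each $v_i\in\mathbb F_P^D$ of rank at most $2d^2h$.*

The rank bound does not depend on $r$. This is what will allow $M\to\infty$ with $t$ fixed.

*Proof.* Suppose first that $r\le2h$. Write $K=\mathbb F_P(\theta)$ and $u=U(\theta)$, where $U$ is a curve over $\mathbb F_P$ of degree less than $2h$. Then $\lambda\nu(u)=\sum_\alpha\lambda\theta^\alpha V_\alpha$. Take $\beta_1,\dots,\beta_r$ to be a basis of $K$. Each component $v_i$ is a combination of the $V_\alpha$, so Lemma 4 and descent give the rank bound.

Now let $r=2h\rho$ and $q=P^2$. Take $F$ from (T), of genus $g\le3\rho$. By the criterion above, $F$ has a place $\mathfrak q$ of degree $h\rho$. Identify its residue field with $K$. Fix a rational place $\infty$, and write $\mathcal L(j)$ for the Riemann–Roch space of $j\infty$. Put

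$$
a=\rho+2g-1,\qquad a'=h\rho+2g-1.
$$

By Riemann–Roch, evaluation at $\mathfrak q$ maps $\mathcal L(a')$ onto $K$.

Consider the constant field extension $F\mathbb F_{q^h}$ (see [20, Theorem 3.6.3 and Lemma 5.1.9]). It has genus $g$, and its Riemann–Roch space of $a\infty$ is the $\mathbb F_{q^h}$-span of $\mathcal L(a)$. A place above $\mathfrak q$ has residue field $K$ and degree $\rho$ over $\mathbb F_{q^h}$. Since $a-\rho=2g-1$, evaluation at that place maps this space onto $K$.

Consequently, if $\theta\in K$ generates $\mathbb F_{q^h}$ over $\mathbb F_q$, every element of $K$ has the form

$$
\sum_{j<h}\varphi_j(\mathfrak q)\theta^j,\qquad \varphi_j\in\mathcal L(a).
$$

Apply this to the coordinates of $u$. We obtain a curve $U$ of degree less than $h$, with coefficients in $\mathcal L(a)$, which becomes $u$ on evaluating at $\mathfrak q$ and setting $z=\theta$. Its coefficient vectors $V_\alpha$ have entries in $\mathcal L((d-1)a)$.

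Choose $\psi_\alpha\in\mathcal L(a')$ with $\psi_\alpha(\mathfrak q)=\lambda\theta^\alpha$, and put

$$
V=\sum_\alpha\psi_\alpha V_\alpha .
$$

Then $V(\mathfrak q)=\lambda\nu(u)$. The entries of $V$ lie in $\mathcal L(N'-1)$, where

$$
N'=(d-1)a+a'+1\le h\rho+d(\rho+2g)\le(h+7d)\rho<(P-1)\rho .
$$

Fix distinct rational places $\mathfrak p_1,\dots,\mathfrak p_{N'}$ other than $\infty$. Evaluation at these places is injective on $\mathcal L(N'-1)$. Hence there are fixed $\beta'_i\in K$ with

$$
\varphi(\mathfrak q)=\sum_i\beta'_i\varphi(\mathfrak p_i)\qquad\text{for all }\varphi\in\mathcal L(N'-1).
$$

In particular, $\lambda\nu(u)=\sum_i\beta'_iV(\mathfrak p_i)$.

The vector $V(\mathfrak p_i)$ is a combination of the coefficient vectors of one curve over $\mathbb F_q$ of degree less than $h$, namely the reduction of $U$ at $\mathfrak p_i$. By Lemma 4 and descent, its two components in a basis $1,\omega$ of $\mathbb F_q/\mathbb F_P$ have rank at most $d^2h$. The $N=2N'$ elements $\beta_i'$ and $\omega\beta_i'$ therefore have the required property. ∎

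## 4. Changing the characteristic

**Lemma 6.** *Let $b\ge d$, and let $P<2^b$ be prime. Every $v\in\mathbb F_P^D$ of rank at most $s$ has a lift $V\in\mathbb Z^D$ such that:*

1. *the entries of $V$ lie in $[0,sPb^d]$;*
2. *for every prime $p\ge b$, the vector $V\bmod p$ has rank at most $sd^2b$.*

*Proof.* By additivity it suffices to treat $s=1$ and $v=\lambda\nu(u)$. Write the coordinates of $u$ in binary. This gives a curve $U$ over $\mathbb Z$, of degree less than $b$ and with coefficients in $\{0,1\}$, such that $U(2)\equiv u\pmod P$. Its coefficient vectors are nonnegative, and the entries of $\sum_\alpha V_\alpha=\nu(U(1))$ are at most $b^d$.

Let $\mu_\alpha\in\{0,\dots,P-1\}$ represent $\lambda2^\alpha\in\mathbb F_P$, and put

$$
V=\sum_\alpha\mu_\alpha V_\alpha .
$$

Then $V\equiv\lambda\nu(u)\pmod P$, and the first assertion holds. Modulo $p$, the vector $V$ is a combination of the coefficient vectors of $U\bmod p$. Since $p\ge d$ and $p^2\ge db$, the second assertion follows from Lemma 4 and descent. ∎

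## 5. From low rank to sparsity

A vector of low rank is the image of a sparse vector indexed by $\mathbb F_p^m$. This uses $p^m$ coordinates, whereas for Theorem 1 we can afford only about $D\approx d^m/m!$. We remove the loss by treating many vectors together.

**Lemma 7.** *Let $\ell\ge2$ be a power of two, and put $\Delta=\ell(d+m)$. Let $p$ be an odd prime with $p\ge d+m$ and $p^2\ge\ell\Delta$. There is a linear map*

$$
\Lambda_p:\mathbb F_p^{T_p}\to(\mathbb F_p^D)^{\ell^m},\qquad T_p\le\frac{(\Delta+mp)^m}{m!},
$$

*under which every $\ell^m$-tuple of vectors of rank at most $s$ has an $sp^4\ell^{3m}$-sparse preimage.*

*Proof.* Index tuples by $\gamma\in\{0,\dots,\ell-1\}^m$. Let $\mathcal V$ be the space of tuples $f=(f_\gamma)$ of polynomials in $\mathbb F_p[X_1,\dots,X_m]$ of degree less than $d$. The monomial basis identifies $(\mathbb F_p^D)^{\ell^m}$ with the dual of $\mathcal V$. The tuple with $\nu(u)$ in position $\gamma$ and zeros elsewhere corresponds to the functional $f\mapsto f_\gamma(u)$.

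Associate with $f$ the polynomial

$$
G(X)=\sum_\gamma X^\gamma f_\gamma(X_1^\ell,\dots,X_m^\ell),
$$

which has degree less than $\Delta$. Define its Hasse derivatives by $G(a+Y)=\sum_eG^{(e)}(a)Y^e$. Put $\sigma=\lceil\Delta/p\rceil\le\ell$. Take as the columns of $\Lambda_p$ the functionals

$$
f\mapsto G^{(e)}(a),\qquad a\in\mathbb F_p^m,\quad e_1+\dots+e_m<\sigma .
$$

Their number is

$$
T_p=p^m\binom{\sigma+m-1}{m}\le\frac{(p(\sigma+m-1))^m}{m!}\le\frac{(\Delta+mp)^m}{m!}.
$$

It suffices to express each functional $f\mapsto f_\gamma(u)$, $u\in\mathbb F_p^m$, using at most $p^4\ell^{2m}$ columns. By descent, we may use coefficients in $\mathbb F_{p^\ell}$. We proceed in four steps, in each of which the coefficients are independent of $f$.

*Step 1.* The line $u+z(1,\dots,1)$ has at least $p-m\ge d$ points in $(\mathbb F_p^*)^m$. Thus $f_\gamma(u)$ is a combination of $d\le p$ values $f_\gamma(u')$ with $u'\in(\mathbb F_p^*)^m$.

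*Step 2.* Each $u'_i$ has $\ell$ distinct $\ell$th roots. They are obtained by $\log\ell$ successive square roots, so they lie in $\mathbb F_{p^\ell}$. Orthogonality of roots of unity gives

$$
f_\gamma(u')=\ell^{-m}\sum_{w:\ w_i^\ell=u'_i\text{ for all }i}w^{-\gamma}G(w).
$$

This uses $\ell^m$ values of $G$ on $\mathbb F_{p^\ell}^m$.

*Step 3.* Each such $w$ equals $U(\theta)$, where $\theta$ generates $\mathbb F_{p^\ell}$ and $U$ is a curve over $\mathbb F_p$ of degree less than $\ell$. The polynomial $G(U(z))$ has degree less than $\ell\Delta\le p^2$. Thus $G(w)$ is a combination of at most $p^2$ values of $G$ on $\mathbb F_{p^2}^m$.

*Step 4.* Write a point of $\mathbb F_{p^2}^m$ as $a+\omega a'$, with $a,a'\in\mathbb F_p^m$. The polynomial $G(a+za')$ has degree less than $\sigma p$. It is therefore determined linearly by its residues modulo $(z-z_0)^\sigma$ for $z_0\in\mathbb F_p$. These residues are

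$$
\sum_{|e|<\sigma}G^{(e)}(a+z_0a')\,(a')^e(z-z_0)^{|e|},
$$

where $|e|=\sum e_i$. Hence $G(a+\omega a')$ is a combination of at most $p\sigma^m\le p\ell^m$ columns.

Altogether we have used at most $p\cdot\ell^m\cdot p^2\cdot p\ell^m=p^4\ell^{2m}$ columns. ∎

## 6. From sparse vectors to binary vectors

**Lemma 8.** *Let $T\ge2$, $s\ge1$ and $1\le W\le\sqrt T$ be integers. There is a linear map $\Phi:\mathbb Z^{n_0}\to\mathbb Z^T$, with*

$$
n_0\le T+O\big(W\sqrt T\,s^4\log^2T\big),
$$

*such that every $s$-sparse vector in $\{0,\dots,W\}^T$ is the image of a binary vector.*

*Proof.* Choose a prime $q\in[\sqrt T,2\sqrt T]$. Place the indices $1,\dots,T$ at distinct points of the plane $\mathbb F_q^2$, and fix $W$ directions. Put $B=\lceil s^2\log T\rceil+1$.

Define a matrix $A$ with one column for each triple consisting of a line in one of the fixed directions, a modulus $k\le B$, and a residue class modulo $k$. The column is the indicator of the indices that lie both on the line and in the residue class. There are at most $WqB^2$ columns. Set

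$$
\Phi(y,z)=Ay-z,\qquad z\in\mathbb Z^T.
$$

This gives the stated bound on $n_0$.

Let $w\in\{0,\dots,W\}^T$ have support $I$, with $|I|\le s$. The product of the positive differences between elements of $I$ is at most

$$
T^{s^2/2}<2^{B-1}\le\operatorname{lcm}(1,\dots,B),
$$

where the last inequality is the standard bound [10]. Some $k\le B$ therefore fails to divide this product. The elements of $I$ are distinct modulo that $k$.

For each $j\in I$, select $w_j$ of the $W$ lines through $j$, each with the residue class $j\bmod k$. Let $y$ be the indicator of the selected columns.

If $j\in I$, then $(Ay)_j=w_j$, because the columns selected for other elements of $I$ lie in other residue classes. If $i\notin I$, then $i$ is congruent to at most one $j\in I$, and only one line passes through both $i$ and $j$. So $(Ay)_i\le1$. Thus $z=Ay-w$ is binary and $\Phi(y,z)=w$. ∎

## 7. Proof of Theorem 2

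Take $m=28$ and $d=h=\lceil(2t)^{1/28}\rceil$, and choose a prime $P\in[10d,20d]$. Let $r=\lceil\log M/\log P\rceil$, rounded up to a multiple of $2h$ if it exceeds $2h$. Then $r=O(\log M/\log t)$. Label the users by distinct elements $x\in K=\mathbb F_{P^r}$.

By Lemma 3 with $\ell=1$, the $m!$ vectors $\nu(u_\pi(x))$ contain $1,x,\dots,x^{2t-1}$. Lemma 5 represents each of them by $N\le8r$ vectors over $\mathbb F_P$ of rank at most $s=2d^3$.

Put $T=P^{28}=O(t)$. A vector of rank at most $s$ is the image of an $s$-sparse $w\in\{0,\dots,P-1\}^T$ under the fixed additive map

$$
w\mapsto\sum_{u\in\mathbb F_P^m}w_u\nu(u).
$$

Apply Lemma 8 with $W=P$. Since $W\sqrt T\,s^4\log^2T=O(P^{27}\log^2P)=O(T)$, it represents $w$ by a binary vector of length $O(t)$.

Let $\mathbf c_x$ be the concatenation of the resulting $m!N$ binary vectors. Its length is $n=O(t\log M/\log t)$. Composing the fixed maps above gives an additive map $\Psi:\mathbb Z^n\to K^{2t}$ with

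$$
\Psi(\mathbf c_x)=(1,x,\dots,x^{2t-1}). \tag{2}
$$

By the Vandermonde determinant, any $2t$ or fewer codewords are linearly independent modulo $P$. They are therefore independent over $\mathbb Q$, and hence over $\mathbb R$. ∎

## 8. Proof of Theorem 1

Let $\delta_0>0$ be a sufficiently small absolute constant. If $\delta>\delta_0$, Theorem 2 already supplies the required code. Assume $\delta\le\delta_0$, which forces $t$ to be large.

### Parameters

Put

$$
L=\lceil\log t\rceil,\qquad m=\left\lceil\frac{2\delta\log t}{\log\log t}\right\rceil .
$$

The definition of $\delta$ and the smallness of $\delta_0$ give

$$
m\le L,\qquad \frac1m\le\delta,\qquad m\log L=O(\delta L),\qquad L^{20}\le t^{1/m}\le\sqrt{\log M}. \tag{3}
$$

Let $\ell$ be the power of two in $[L^5,2L^5)$, and put

$$
d=\left\lceil\frac{(t+1)^{1/m}}{\ell}\right\rceil,\qquad h=dL,\qquad b=dL^2 .
$$

By (3),

$$
L^{14}\le d\le\frac{2t^{1/m}}{L^5},\qquad \log b\le\delta L,\qquad t<(\ell d)^m\le(1+O(1/L))\,t. \tag{4}
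$$

Choose a prime $P$ with $2^{b-1}<P<2^b$. Then $P>\max(t,10h)$. Let $r$ be the least multiple of $2h$ with $P^r\ge M$, and label the users by distinct elements of $K=\mathbb F_{P^r}$. By (3) and (4), $2hb=2d^2L^3\le(\log M)/L$. Hence

$$
r\log P\le(1+1/L)\log M. \tag{5}
$$

### The codeword of $x$

**(a) Pass to $\mathbb F_P$.** Apply Lemma 5 to the vectors of Lemma 3:

$$
x^\kappa\nu(u_\pi(x))=\sum_{i=1}^N\beta_i\,v_{i,\pi,\kappa}(x),\qquad N\le(1+7/L)\,r. \tag{6}
$$

Each $v_{i,\pi,\kappa}(x)$ has rank at most $s_0=2d^2h$.

**(b) Lift to the integers.** Lemma 6 gives lifts $V_{i,\pi,\kappa}(x)$ with entries in $[0,H]$, where $H=s_0Pb^d$. Modulo any prime $p\ge b$, they have rank at most $s_1=s_0d^2b$. Since $d\log b\le dL=b/L$,

$$
\log(tH)=\log P+d\log b+O(L)=(1+O(1/L))\log P .
$$

By the prime number theorem, the product of the primes in $[b,4b]$ is $e^{(3+o(1))b}>tH$. Take these primes in order until their product first exceeds $tH$. Call the resulting set $\mathcal P$ and its product $\Pi$. Then

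$$
tH<\Pi\le4b\,tH,\qquad \log\Pi=(1+O(1/L))\log P. \tag{7}
$$

**(c) Make the vectors sparse.** Every $p\in\mathcal P$ satisfies the hypotheses of Lemma 7, because $p\ge b\ge d+m$ and

$$
\ell\Delta=\ell^2(d+m)\le8L^{10}d\le d^2\le p^2 .
$$

Put $T=(\Delta+4mb)^m$, so that $m!\,T_p\le T$. By (3) and (4),

$$
t<T=(\ell d)^m\Big(1+\frac md+\frac{4mL^2}{\ell}\Big)^m\le(\ell d)^m\Big(1+\frac5{L^2}\Big)^L\le(1+O(1/L))\,t. \tag{8}
$$

For each $i,p,\pi$, take the sparse preimage under $\Lambda_p$ of the tuple $(V_{i,\pi,\kappa}(x)\bmod p)_\kappa$ given by Lemma 7. Concatenate these over the $m!$ choices of $\pi$ and pad with zeros, obtaining $w_{i,p}(x)\in\mathbb F_p^T$.

By Chinese remaindering, there is a unique $w_i(x)\in\{0,\dots,\Pi-1\}^T$ that reduces to $w_{i,p}(x)$ for every $p\in\mathcal P$. Its support is the union of their supports. It is therefore $s$-sparse, where

$$
s=4b\cdot m!\cdot s_1(4b)^4\ell^{3m},\qquad \log s=O(\log b+m\log L)=O(\delta L).
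$$

**(d) Make the vectors binary.** Put $W=\lfloor\sqrt T/(s^4L^3)\rfloor$. Then $W\ge2$ and

$$
\log W=\big(\tfrac12-O(\delta)\big)\log t. \tag{9}
$$

Expand $w_i(x)$ in base $W$. This gives $J=\lceil\log\Pi/\log W\rceil$ digit vectors in $\{0,\dots,W-1\}^T$, each $s$-sparse. By Lemma 8, each is the image under a fixed map $\Phi$ of a binary vector of length $n_0\le(1+O(1/L))T$.

The codeword $\mathbf c_x$ is the concatenation of these $NJ$ binary vectors.

### Length

Since $\log\Pi/\log W\ge L$, the ceiling in $J$ costs a factor of at most $1+1/L$. Combining (5)–(9),

$$
n=NJn_0\le(1+O(1/L))\,\frac{t\,r\log P}{\log W}\le(2+O(\delta))\,\frac{t\log M}{\log t}.
$$

### Decoding

Let $S$ be a multiset of at most $t$ users, and suppose we are given $\sum_{x\in S}\mathbf c_x$.

1. Apply $\Phi$ to each block and combine the results with the powers of $W$. By linearity, this gives each $\sum_{x\in S}w_i(x)\in\mathbb Z^T$.
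2. Reduce modulo each $p\in\mathcal P$ and apply $\Lambda_p$ to each of the $m!$ parts. This gives every $\sum_{x\in S}V_{i,\pi,\kappa}(x)$ modulo $p$, and hence modulo $\Pi$.
3. The entries of these sums lie in $[0,tH]$, and $tH<\Pi$. So the sums are known exactly.
4. Reduce modulo $P$ and use (6). By Lemma 3 and (4), this gives $\sum_{x\in S}x^j\in K$ for $0\le j\le t$.
5. Since $P>t$, the zeroth power sum determines $|S|$, and Newton's identities determine $\prod_{x\in S}(z-x)$. Its roots, with multiplicities, are $S$.

Thus distinct multisets have distinct sums.

### Converse

We recall the entropy argument. Choose a $t$-subset of the code uniformly at random. Each coordinate of its sum is hypergeometric, with variance at most $t/4$. An integer random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. If the sum determines the subset, then

$$
t\log(M/t)\le\log\binom Mt\le\frac n2\big(\log t+O(1)\big).
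$$

Both $1/\log t$ and $\log t/\log M$ are $O(\delta)$. Hence $n\ge(2-O(\delta))\,t\log M/\log t$.

Letting $M\to\infty$ with $t$ fixed in the two bounds gives the formula for $R_B(t)$. ∎

## 9. Algorithms

**Setup and encoding.** All dimensions, degrees and bit lengths above are polynomial in $t$ and $\log M$. The proofs of Lemmas 4–8 specify the required supports, and the coefficients are found by interpolation or linear algebra. Finding primes, constructing finite fields and finding roots all have standard Las Vegas polynomial-time algorithms.

The function field in Lemma 5 is given by explicit equations and has degree $2^k\le r$ over $\mathbb F_q(x_0)$. The required places, Riemann–Roch spaces and evaluation maps can be computed in expected polynomial time by standard methods [15]. To find $\mathfrak q$, decompose a random place of degree $h\rho$ of $\mathbb F_q(x_0)$. By the Hasse–Weil bound, there is a place of the same degree above it with probability $\Omega(2^{-k})$.

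**Decoding for Theorem 1.** The five steps in Section 8 use only arithmetic, the fixed linear maps and one root-finding computation.

**Decoding for Theorem 2.** Suppose $y=\sum_x\lambda_x\mathbf c_x$ is rational and at most $t$ weights are nonzero. By Cramer's rule, the weights are rational and have polynomial bit length. Scale $y$ to be integral. The codewords involved are independent modulo $P$, so no weight then has $P$ in its denominator.

By (2), $\Psi(y)$ is a Reed–Solomon syndrome of length $2t$. Syndrome decoding finds the nonzero residues $\mu_x\in\{1,\dots,P-1\}$ of the weights, together with their positions. Replace $y$ by

$$
\frac1P\Big(y-\sum_x\mu_x\mathbf c_x\Big)
$$

and repeat. The new vector is integral and involves only users in the original support. After $j$ rounds we have found every user whose weight has $P$-adic valuation less than $j$, so polynomially many rounds suffice. Stop when the original vector lies in the span of the codewords found, and solve for the weights.

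Finally, if $\log M\le t^{1/28}$, then $r\le2h$ in Section 7, and no function field is needed. Since $P=O(t^{1/28})$, the standard deterministic algorithms for field construction and root finding in small characteristic run in polynomial time. The whole scheme is then deterministic.

## References

1. V. Bhargava, S. Ghosh, M. Kumar, C. K. Mohapatra, Fast, algebraic multivariate multipoint evaluation in small characteristic and applications, arXiv:2111.07572.
2. R. C. Bose, S. Chowla, Theorems in the additive theory of numbers, *Comment. Math. Helv.* 37 (1962).
3. N. H. Bshouty, H. Mazzawi, On parity check (0,1)-matrix over $\mathbb Z_p$, ECCC TR09-067.
4. D. G. Cantor, W. H. Mills, Determination of a subset from certain combinatorial properties, *Canad. J. Math.* 18 (1966).
5. D. V. Chudnovsky, G. V. Chudnovsky, Algebraic complexities and algebraic curves over finite fields, *J. Complexity* 4 (1988).
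6. A. G. D'yachkov, On a search model of false coins, in *Topics in Information Theory* (Keszthely, 1975).
7. A. G. D'yachkov, V. V. Rykov, On a coding model for a multiple-access adder channel, *Probl. Peredachi Inf.* 17 (1981).
8. E. Egorova, M. Fernandez, G. Kabatiansky, M. H. Lee, Signature codes for weighted noisy adder channel, multimedia fingerprinting and compressed sensing, *Des. Codes Cryptogr.* 87 (2019).
9. J. Fan, Y. Gu, M. Hachimori, Y. Miao, Signature codes for weighted binary adder channel and multimedia fingerprinting, arXiv:1905.10180.
10. B. Farhi, An identity involving the least common multiple of binomial coefficients and its application, *Amer. Math. Monthly* 116 (2009).
11. A. Garcia, H. Stichtenoth, H.-G. Rück, On tame towers over finite fields, *J. Reine Angew. Math.* 557 (2003).
12. V. Grebinski, G. Kucherov, Optimal reconstruction of graphs under the additive model, *Algorithmica* 28 (2000).
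13. Yuzhou Gu, Zero-error communication over adder MAC, arXiv:1809.07364.
14. M. Hahn-Klimroth, N. Müller, Near optimal efficient decoding from pooled data, *COLT* 2022.
15. F. Hess, Computing Riemann–Roch spaces in algebraic function fields and related topics, *J. Symbolic Comput.* 33 (2002).
16. K. S. Kedlaya, C. Umans, Fast polynomial factorization and modular composition, *SIAM J. Comput.* 40 (2011).
17. S. Kopparty, S. Saraf, S. Yekhanin, High-rate codes with sublinear-time decoding, *J. ACM* 61 (2014).
18. B. Lindström, On a combinatorial problem in number theory, *Canad. Math. Bull.* 8 (1965).
19. G. Sh. Poltyrev, Improved upper bound on the probability of decoding error for codes of complex structure, *Probl. Peredachi Inf.* 23 (1987).
20. H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009.
21. I. Vorobyev, Complete traceability multimedia fingerprinting codes resistant to averaging attack and adversarial noise with optimal rate, arXiv:2108.09015.
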